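# Erasing the Loops of One or Both of Two Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ and $Y$ be independent copies of a transient Markov chain, with arbitrary initial states. Lyons, Peres and Schramm showed that if the paths meet infinitely often, then so do $Y$ and the loop-erasure of $X$. They also showed that erasing the loops of $X$ retains at least $1/256$ of the probability of meeting. We raise this constant to $0.391$ and show that it cannot exceed $1/2$. We also settle both questions posed in their paper. The loop-erasures of all time shifts of $X$ a.s. have a common tail. On the other hand, there is a chain for which $X$ and $Y$ each visit all but finitely many states, while their two loop-erasures a.s. meet only finitely often.

## §1. Introduction

In dimensions $3$ and $4$, a simple random walk meets an independent loop-erased walk infinitely often (Lawler 1991). Lyons, Peres and Schramm (2003), cited below as LPS, showed that this is an instance of a fact about all transient Markov chains. We strengthen their result in two ways, and we show that the third strengthening that they proposed is false.

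Our chains have a countable state space $\mathcal S$ and may be killed, so paths can be finite or infinite. *Transient* means that each state is a.s. visited only finitely often. We use the same symbol for a path and for its set of states, and we write $X[i,j]$ for the part of $X$ between times $i$ and $j$.

**Definition.** Let $\gamma$ be a path that visits each state finitely often. From each state $v$ of $\gamma$, other than the final state if there is one, draw an **arrow** to the state that follows the last visit to $v$. The **loop-erasure** $\mathrm{LE}(\gamma)$ is the path obtained by following arrows from the initial state of $\gamma$.

Throughout, $X$ and $Y$ are independent transient chains with the same transition probabilities $p(\cdot,\cdot)$ and with initial states $x$ and $y$.

**Theorem A** (LPS, Theorem 1.1 and Lemma 1.2). *Almost surely, $|X\cap Y|=\infty$ implies $|\mathrm{LE}(X)\cap Y|=\infty$. Moreover,*
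$$\mathbf P[\mathrm{LE}(X)\cap Y\ne\emptyset]\ge 2^{-8}\,\mathbf P[X\cap Y\neq\emptyset].$$

The constant $2^{-8}$ is still the one in use (see Schweinsberg (2009) and Cai (2026)), and we know of no earlier improvement. Our first result determines the optimal constant to within a factor $1.28$. Let $s_0=0.2178\ldots$ be the root in $(0,1)$ of
$$\frac1{1-s}=\log\frac{1-s}{s},$$
and put $c_0:=(1-s_0)/2=0.3910\ldots$.

**Theorem 1.1.** *For every transient chain and all initial states,*
$$\mathbf P[\mathrm{LE}(X)\cap Y\ne\emptyset]\ \ge\ c_0\,\mathbf P[X\cap Y\neq\emptyset].$$
*The statement is false if $c_0$ is replaced by any number greater than $1/2$.*

Next, the infinitely many intersections in Theorem A do not depend, up to a finite set, on the time at which erasure begins.

**Theorem 1.2.** *Almost surely, for every time $k$ in the life of $X$, the paths $\mathrm{LE}(X)$ and $\mathrm{LE}(X[k,\infty))$ have a common state and coincide from that state on. Consequently, a.s. on the event $|X\cap Y|=\infty$,*
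$$\Bigl|\,Y\cap\bigcap_{i=0}^k \mathrm{LE}(X[i,\infty))\Bigr|=\infty\qquad\text{for every }k.$$

The case $k=1$ answers Question 6.4 of LPS, who had noted that the answer is positive for chains with infinitely many cutpoints.

Question 6.3 of LPS asks whether one may erase the loops of both paths: if $|X\cap Y|=\infty$ a.s., is $|\mathrm{LE}(X)\cap \mathrm{LE}(Y)|=\infty$ a.s.? This was proved for simple random walk in $\mathbb Z^4$ by Lawler (1998) and in $\mathbb Z^3$ by Cai (2026). In general it fails, even under a much stronger hypothesis.

**Theorem 1.3.**

(i) *There is an irreducible transient chain on an infinite state space such that, for all initial states, a.s. each of $X$ and $Y$ visits all but finitely many states and yet $|\mathrm{LE}(X)\cap\mathrm{LE}(Y)|<\infty$.*

(ii) *There is a strongly connected directed graph, with in-degrees and out-degrees at most $2$, on which simple random walk is transient, and on which two independent walks from a suitable vertex a.s. satisfy $|X\cap Y|=\infty$ and $|\mathrm{LE}(X)\cap\mathrm{LE}(Y)|<\infty$.*

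These chains are not reversible, and we leave the reversible case open. We also do not close the gap between $c_0$ and $1/2$, except for chains on trees.

Section 2 collects the known facts that we need and explains the idea behind Theorem 1.1. Section 3 contains an elementary inequality. The lower bound in Theorem 1.1 is proved in Section 4, Theorem 1.2 in Section 5, and Theorem 1.3 in Section 6. Section 7 gives the example that yields the bound $1/2$, followed by two questions.

## §2. Spanning Trees and a Heuristic

Loops can also be erased backward in time. In a finite path $\gamma$, define the **parent** of a state other than the initial one to be the state preceding its first visit. The **reverse erasure** $\mathrm{RE}(\gamma)$ consists of the final state of $\gamma$ and its ancestors, listed from the initial state to the final one. Equivalently, it is obtained by reversing $\gamma$, erasing loops, and reversing again.

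A transient chain on a finite state space is a.s. killed. Write $p(v,\partial):=1-\sum_w p(v,w)$, where the cemetery $\partial$ is not counted as a state.

Part (i) of the next lemma is due to Lawler (see Lawler (1991), Section 7.2). Part (ii) follows from Wilson (1996); see also Marchal (2000) and Fomin (2001). We recall the proof to make clear that it does not use reversibility.

**Lemma 2.1.** *If $\mathcal S$ is finite, then*

(i) $\mathrm{RE}(X)$ *has the same law as* $\mathrm{LE}(X)$;

(ii) $\mathbf P[\mathrm{LE}(X)\cap Y\neq\emptyset]=\mathbf P[X\cap\mathrm{LE}(Y)\ne\emptyset]$.

*Proof.* Let $D(U)$ be the determinant of the restriction of $I-p$ to $\mathcal S\setminus U$. By Cramer's rule, the total weight of the paths from $v$ to $v$ that avoid $U$ is $D(U\cup\{v\})/D(U)$. For a self-avoiding path $\gamma=\langle v_0,\dots,v_\ell\rangle$, put
$$p(\gamma):=p(v_0,v_1)\cdots p(v_{\ell-1},v_\ell)\,p(v_\ell,\partial).$$

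Each path with loop-erasure $\gamma$ arises in exactly one way by inserting, at every $v_i$, a loop that avoids $v_0,\dots,v_{i-1}$. The same holds for reverse erasure, with loops that avoid $v_{i+1},\dots,v_\ell$. Both products of loop weights telescope, so for $v_0=x$,
$$\mathbf P[\mathrm{LE}(X)=\gamma]=\mathbf P[\mathrm{RE}(X)=\gamma]=p(\gamma)D(\gamma)/D(\emptyset).$$
Applying the same computation to $Y$ in $\mathcal S\setminus\gamma$ gives
$$\mathbf P[\mathrm{LE}(X)\cap Y=\emptyset]=\sum_{\gamma,\gamma'}p(\gamma)p(\gamma')D(\gamma\cup\gamma')/D(\emptyset).$$
The sum is over disjoint self-avoiding paths from $x$ and from $y$, and is symmetric in $x$ and $y$. ∎

For finite $\mathcal S$, a *spanning tree* is a choice of one directed edge out of each state such that following edges always leads to $\partial$. Let $T$ be a random spanning tree with probability proportional to $\prod_{(v,w)\in T}p(v,w)$.

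For any $\mathcal S$, let $M$ be the first state of $Y$ that lies in $\mathrm{LE}(X)$, with $M:=\partial$ if there is none.

**Proposition 2.2.** *Let $\mathcal S$ be finite.*

(i) *The vertex at which the paths in $T$ from $x$ and from $y$ merge has the law of $M$.*

(ii) *If every state can be reached from $x$, then $X$ and $T$ can be coupled so that every arrow of $X$ is an edge of $T$.*

Part (i) is Wilson's (1996) algorithm. Part (ii) comes from the Markov chain tree theorem in the form given by Anantharam and Tsoucas (1989), Broder (1989) and Aldous (1990). For a stationary irreducible finite chain run from time $-\infty$ to time $0$, the arrows form a spanning tree rooted at the state at time $0$, with probability proportional to the product of its transition probabilities. To obtain (ii), put $p(\partial,x):=1$ and condition on being at $\partial$ at time $0$. The last excursion from $\partial$ is then a copy of $X$.

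To pass to infinite state spaces, fix finite sets $\mathcal S_j\uparrow\mathcal S$ containing $x$ and $y$. Let $X^j$ and $Y^j$ be the chains killed just before they first leave $\mathcal S_j$, and define $M_j$ from them as $M$ was defined from $X$ and $Y$.

**Lemma 2.3.** *Almost surely, the following hold.*

(i) *For any two states $v,w$ of $X$ and all large $j$, the arrows of $X^j$ lead from $v$ to $w$ if and only if the arrows of $X$ do.*

(ii) *$M_j=M$ for all large $j$.*

*Proof.* (i) Let $t$ be the time of the last visit of $X$ to $w$. Times of last visits increase along arrows, so a sequence of arrows ending at $w$, whether for $X$ or for $X^j$, uses only states of $X[0,t]$. By transience, these finitely many states have the same arrows in $X^j$ as in $X$ once $j$ is large.

(ii) If $M\ne\partial$, apply (i) to the finitely many states of $X$ that $Y$ visits up to its first visit to $M$. If $M=\partial$, then $X\cap Y$ is a.s. finite by Theorem A, and we apply (i) to that finite set. ∎

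We now describe the idea behind Theorem 1.1. LPS compare the two *futures* that leave a meeting point of $X$ and $Y$, and they use a second moment argument to get around the problem of selecting that point. We instead attach a single future to each of the two *pasts*. Traced backward, the reverse erasure of this future runs into one of the pasts, which produces an intersection for one of the two attachments. So at every meeting, two conditional probabilities of intersection have sum at least $1$. If the first meeting in the clock of $X$ were always the first in the clock of $Y$, this would give the constant $1/2$. In general, a maximal inequality controls the discrepancy.

## §3. A Lower Bound for a Mean

**Lemma 3.1.** *Let $Z$ be a random variable with values in $[0,1]$ such that*
$$\mathbf P[Z\le s]\le\frac{\mathbf E[\min(Z,1-s)]}{1-s}\qquad(0<s<1).\tag{3.1}$$
*Then $\mathbf E[Z]\ge c_0$.*

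*Proof.* Put $s_1:=1-s_0$ and
$$w(s):=1+(1-s)\log\frac{s}{1-s}.$$
The function $w(s)/(1-s)$ is increasing and vanishes at $s_0$, so $w\ge0$ on $[s_0,s_1]$. Direct computation gives
$$s\,w'(s)=w(1-s),\qquad w(s_1)=1+s_0/s_1=1/s_1.\tag{3.2}$$
The interval $[s_0,s_1]$ is symmetric about $1/2$, whence
$$2\int_{s_0}^{s_1}w(s)\,ds=\int_{s_0}^{s_1}\bigl(s\,w(s)\bigr)'\,ds=1.$$

Let $F(t):=\mathbf E[\min(Z,t)]=\int_0^t\mathbf P[Z>s]\,ds$. By (3.1),
$$F'(s)+\frac{F(1-s)}{1-s}\ge1\qquad\text{for a.e. }s.$$
Multiply by $w(s)$ and integrate over $[s_0,s_1]$. In the second term, replace $s$ by $1-s$ and use (3.2). This gives
$$\frac12\le\int_{s_0}^{s_1}(wF'+w'F)\,ds=w(s_1)F(s_1)\le\frac{\mathbf E[Z]}{s_1}.$$
Since $c_0=s_1/2$, the lemma follows. ∎

## §4. Erasing One Path

Assume first that $\mathcal S$ is finite, and give each chain the value $\partial$ after it is killed. Define
$$B_m:=\mathbf P[\mathrm{RE}(X)\cap Y\ne\emptyset\mid X_0,\dots,X_m,\,Y],$$
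$$A_n:=\mathbf P[X\cap\mathrm{RE}(Y)\ne\emptyset\mid X,\,Y_0,\dots,Y_n].$$
Each sequence is a martingale with values in $[0,1]$, with respect to its own filtration.

**Lemma 4.1.** *Almost surely, $A_n+B_m\ge1$ whenever $X_m=Y_n\in\mathcal S$.*

*Proof.* Fix the two paths and such a pair $(m,n)$. Put $z:=X_m$, $\xi:=X[0,m]$ and $\omega:=Y[0,n]$. Let $W$ be a new copy of the chain started at $z$, and write $\xi W$ and $\omega W$ for the concatenations. By the Markov property and the inclusions $\omega\subseteq Y$ and $\xi\subseteq X$,
$$B_m\ge\mathbf P[\mathrm{RE}(\xi W)\cap\omega\ne\emptyset],\qquad A_n\ge\mathbf P[\mathrm{RE}(\omega W)\cap\xi\ne\emptyset],\tag{4.1}$$
where only $W$ is random.

Let $V$ be the last state of $\mathrm{RE}(W)$ that belongs to $\xi\cup\omega$. It exists because $\mathrm{RE}(W)$ starts at $z$. A state of $W$ outside $\xi\cup\omega$ has the same parent in each of $W$, $\xi W$ and $\omega W$. Tracing parents from the final state therefore shows that $V$ lies on both $\mathrm{RE}(\xi W)$ and $\mathrm{RE}(\omega W)$.

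If $V\in\omega$, the first event in (4.1) occurs. If $V\in\xi$, the second occurs. Hence the two probabilities have sum at least $1$. ∎

*Proof of the inequality in Theorem 1.1.* Let $\mathcal S$ be finite. Write $H:=\{X\cap Y\ne\emptyset\}$ and $q:=\mathbf P[\mathrm{LE}(X)\cap Y\neq\emptyset]$. We may assume that $\mathbf P[H]>0$. Put
$$\tau:=\inf\{m: X_m\in Y\},\qquad\sigma:=\inf\{n:Y_n\in X\}.$$
These are stopping times for the filtrations of $\langle B_m\rangle$ and $\langle A_n\rangle$, respectively, and each is finite exactly on $H$. The events defining the two martingales are contained in $H$. Thus optional stopping and Lemma 2.1 give
$$\mathbf E[B_\tau\mid H]=\mathbf E[A_\sigma\mid H]=q/\mathbf P[H].\tag{4.2}$$

On $H$, there is some $m\ge\tau$ with $X_m=Y_\sigma$. For this $m$, Lemma 4.1 gives $B_m\ge1-A_\sigma$. The maximal inequality for the nonnegative martingale $\langle B_m\rangle$, applied conditionally at time $\tau$, now yields
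$$\mathbf P[A_\sigma\le s\mid H]\le\mathbf P\Bigl[\sup_{m\ge\tau}B_m\ge1-s\Bigm|H\Bigr]\le\frac{\mathbf E[\min(B_\tau,1-s)\mid H]}{1-s}$$
for $0<s<1$. By symmetry, the same bound holds with $A_\sigma$ and $B_\tau$ interchanged.

Conditionally on $H$, let $Z$ equal $A_\sigma$ or $B_\tau$ according to an independent fair coin. Averaging the two bounds shows that $Z$ satisfies (3.1). By (4.2) and Lemma 3.1,
$$q/\mathbf P[H]=\mathbf E[Z]\ge c_0.$$

For infinite $\mathcal S$, the finite case gives $\mathbf P[M_j\ne\partial]\ge c_0\,\mathbf P[X^j\cap Y^j\ne\emptyset]$. Let $j\to\infty$, using Lemma 2.3(ii) on the left and monotone convergence on the right. ∎

## §5. The Tail of the Loop-Erasure

In a finite path, arrows lead from every state to the final one, so any two sequences of arrows merge. What must be shown is that the merging point does not escape to infinity in the limit.

*Proof of Theorem 1.2.* The path $\mathrm{LE}(X[k,\infty))$ is obtained by following the arrows of $X$ from $X_k$. Two paths of arrows that share a state coincide from then on. Since $\mathcal S$ is countable, it suffices to fix a state $y$ and show that $\mathbf P[E]=0$, where
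$$E:=\{y\in X,\text{ and the path of arrows from $y$ is disjoint from }\mathrm{LE}(X)\}.$$
Define $M$ and $M_j$ using an independent chain started at this state $y$.

If $y\in X^j$, the arrows of $X^j$ lead from both $x$ and $y$ to its final state. Let $N_j\in\mathcal S_j$ be the state where these two paths merge. We claim that
$$\mathbf P[y\in X^j,\ N_j=v]\le\mathbf P[M_j=v]\qquad(v\in\mathcal S_j).\tag{5.1}$$
This is trivial if $X^j$ cannot reach $y$. Otherwise, apply Proposition 2.2 to the killed chain on the set of states that $X^j$ can reach. In the coupling of part (ii), the event on the left forces the paths in $T$ from $x$ and $y$ to merge at $v$. Part (i) then gives (5.1).

Let $K\subset\mathcal S$ be finite. On $E$, no state of $K$ can be reached by arrows of $X$ from both $x$ and $y$. By Lemma 2.3(i), on $E$ we therefore have $y\in X^j$ and $N_j\notin K$ for all large $j$. Fatou's lemma, (5.1) and Lemma 2.3(ii) give
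$$\mathbf P[E]\le\liminf_{j\to\infty}\mathbf P[M_j\in\mathcal S\setminus K]=\mathbf P[M\in\mathcal S\setminus K].$$
The right side tends to $0$ as $K\uparrow\mathcal S$. This proves the first assertion.

It follows that $\bigcap_{i\le k}\mathrm{LE}(X[i,\infty))$ contains all but finitely many states of $\mathrm{LE}(X)$. The second assertion is then a consequence of Theorem A. ∎

## §6. Erasing Both Paths

We construct finite chains in which the common states of two loop-erasures behave like a generation of a critical branching process.

Let $\langle Z_n\rangle$ be the Galton–Watson process with $Z_0=1$ and offspring law $\mathrm{Bin}(2,1/2)$. The survival probabilities $r_n:=\mathbf P[Z_n>0]$ satisfy $r_{n+1}=r_n-r_n^2/4$. Hence $1/r_{n+1}\ge1/r_n+1/4$, and
$$r_n\le\frac4{n+4}.\tag{6.1}$$

A **block** is a transient chain on a finite set together with an initial distribution, all of whose transition and initial probabilities are dyadic rationals.

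**Lemma 6.1.** *For every $n\ge0$ and $\delta>0$, there is a block with $4^n$ states for which two independent runs $X,Y$ satisfy the following:*

(i) *$X$ visits every state with probability greater than $1-\delta$;*

(ii) *the laws of $|\mathrm{LE}(X)\cap\mathrm{LE}(Y)|$ and $Z_n$ are at total variation distance less than $\delta$.*

*Proof.* For $n=0$, take a single state from which the chain is killed at once. Suppose that a block on $V$, with transition probabilities $p$, satisfies (i) and (ii) for $n$ and $\delta$.

For a small dyadic $\epsilon>0$, define a block on $V\times\{a_0,a_1,b_0,b_1\}$ by the following transitions, where $i,j\in\{0,1\}$:

| from | to | probability |
|---|---|---|
| $(v,a_i)$ | $(v,b_i)$ | $1-\epsilon$ |
| $(v,a_i)$ | $(v,b_{1-i})$ | $\epsilon$ |
| $(v,b_i)$ | $(v,a_i)$ | $1-\epsilon^2$ |
| $(v,b_i)$ | $(w,a_j)$ | $\epsilon^2p(v,w)/2$ |

The remaining probability $\epsilon^2p(v,\partial)$ at $(v,b_i)$ is killing. The initial state is $(X_0,a_I)$, where $I$ is an independent fair bit.

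A run $\widehat X$ of the new block is obtained from a run $X$ of the old one by replacing each visit with a *sojourn*, that is, a path on the four letters. The sojourns are i.i.d. and independent of $X$. A sojourn consists of $G\ge1$ *rounds*, each a step from a letter $a$ to a letter $b$, where $G$ is geometric with mean $\epsilon^{-2}$. Independently with probability $\epsilon$, each round is a *switch* $a_i\to b_{1-i}$.

Write $a_I$ and $b_J$ for the first and last letters of a sojourn. The fair bit $I$ is independent of the switches, and
$$0\le\mathbf E[(-1)^{I+J}]=\mathbf E[(1-2\epsilon)^G]\le\epsilon/2.$$
So the law of $(I,J)$ tends to that of two independent fair bits as $\epsilon\to0$.

Call a sojourn *good* if it contains a switch but neither its first nor its last round is a switch. A sojourn fails to be good with probability at most $2\epsilon+\mathbf E[(1-\epsilon)^G]\le3\epsilon$. A good sojourn visits all four letters. It also has the following key property:
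$$\text{the last exits from both $a_0$ and $a_1$ lead to $b_J$.}\tag{6.2}$$
Indeed, the last round is $a_J\to b_J$. A round $a_{1-J}\to b_{1-J}$ is not the last round, so it is followed by a return to $a_{1-J}$. The last exit from $a_{1-J}$ must therefore be a switch.

Write $\mathrm{LE}(X)=\langle v_0,\dots,v_\ell\rangle$. Let $t_i$ be the time of the last visit of $X$ to $v_i$, and put $t_{-1}:=-1$. Let $I(m)$ and $J(m)$ be the bits of the sojourn that replaces $X_m$. If all sojourns are good, then by (6.2) the arrows of $\widehat X$ from $(v_i,a_0)$ and $(v_i,a_1)$ both point to $(v_i,b_{J(t_i)})$. For $i<\ell$, the arrow from that state points to $(v_{i+1},a_{I(t_i+1)})$. Thus $\mathrm{LE}(\widehat X)$ consists exactly of the states
$$(v_i,a_{I(t_{i-1}+1)}),\quad(v_i,b_{J(t_i)})\qquad(0\le i\le\ell).\tag{6.3}$$
No bit is used twice in (6.3). The same description applies to an independent run $\widehat Y$ built from $Y$.

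Now condition on the finite paths $X$ and $Y$, whose law does not depend on $\epsilon$, and let $\epsilon\to0$. With probability tending to $1$, all sojourns are good. Moreover, the bits in (6.3) and those for $\widehat Y$ converge jointly in law to independent fair bits. In the limit, each state of $\mathrm{LE}(X)\cap\mathrm{LE}(Y)$ therefore gives rise, independently, to a $\mathrm{Bin}(2,1/2)$ number of states of $\mathrm{LE}(\widehat X)\cap\mathrm{LE}(\widehat Y)$, and there are no others.

One step of the branching process does not increase total variation distance. By bounded convergence, (ii) holds for $n+1$ when $\epsilon$ is small. So does (i), because good sojourns visit all four letters. ∎

*Proof of Theorem 1.3.* (i) By Lemma 6.1 and (6.1), there are blocks on disjoint sets $V_k$, $k\ge1$, for which each of the following events has probability at most $2^{-k}$:

- a run misses some state of $V_k$;
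- the loop-erasures of two independent runs intersect.

Define a chain on $\bigcup_kV_k$ that moves within $V_k$ as the block does. Instead of being killed, it moves to $V_{k+1}$, except that for $k\ge2$ it moves to $V_{k-1}$ with probability $2^{-k}$. It enters each block according to that block's initial distribution. This chain is irreducible.

Whenever the chain enters a block, it has probability at least $1-\sum_{k\ge2}2^{-k}=1/2$ of never again moving to a lower block. So a.s. it makes only finitely many such moves. In particular, it is transient.

For $k$ larger than the indices of the blocks containing $x$ and $y$, let $X^{(k)}$ and $Y^{(k)}$ be the first passages of $X$ and $Y$ through $V_k$. They are independent runs of that block. Almost surely, for all large $k$, each chain lies in lower blocks before this passage and in higher blocks after it. For such $k$,
$$\mathrm{LE}(X)\cap V_k=\mathrm{LE}(X^{(k)}),\qquad\mathrm{LE}(Y)\cap V_k=\mathrm{LE}(Y^{(k)}).$$
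By the Borel–Cantelli lemma, a.s. for all large $k$ both passages cover $V_k$ and their loop-erasures are disjoint. This proves (i).

(ii) In the chain just constructed, the transition probabilities are dyadic, and each state has finitely many predecessors and successors. For each state $v$, choose $d\ge1$ so that all the numbers $2^dp(v,w)$ are integers. Attach to $v$ a complete binary tree of depth $d$, directed away from $v$, and assign $2^dp(v,w)$ of its leaves to $w$. Then, for each state $w$, join the finitely many leaves assigned to $w$ by a binary tree directed toward $w$, using new internal vertices.

The resulting graph is strongly connected, and its in-degrees and out-degrees are at most $2$. Simple random walk on it, started at an original state and observed at the original states, is the chain from (i). It is therefore transient, and two independent walks meet infinitely often.

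After the last visit to an original state $v$, the walk descends the outgoing tree of $v$ and never returns to that tree. It then enters the incoming tree of its next original state $w$, where every edge leads toward $w$. So the loop-erasure of the walk passes through the same original states as the loop-erasure of the observed chain. Moreover, it uses a vertex of a tree rooted at $v$ only if it contains $v$. All the trees are finite, so (ii) follows from (i). ∎

## §7. Concluding Remarks

The following example completes the proof of Theorem 1.1.

**Example 7.1.** Consider simple random walk on $\mathbb Z$, killed with a fixed probability before each step. Let $\theta<1$ be the probability of ever reaching a given neighbor. Start $X$ at $0$ and $Y$ at $d\ge1$. Then $\mathbf P[\max X\ge k]=\theta^k$ for $k\ge0$, and the final state of $X$ equals $k\in\mathbb Z$ with probability $\theta^{|k|}(1-\theta)/(1+\theta)$.

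The set $\mathrm{LE}(X)$ is the interval between $0$ and the final state. Since $Y$ visits $k\le d$ with probability $\theta^{d-k}$, we obtain
$$\mathbf P[X\cap Y\ne\emptyset]=\theta^d\bigl(1+d(1-\theta)\bigr),\qquad
\mathbf P[\mathrm{LE}(X)\cap Y\ne\emptyset]=\theta^d\Bigl(1+d\,\frac{1-\theta}{1+\theta}\Bigr).$$
The ratio of the second probability to the first tends to $1/(1+\theta)$ as $d\to\infty$, and $\theta\to1$ as the killing probability tends to $0$. For an example without killing, replace death at $k$ by passage along an infinite one-way ray attached to $k$.

**Remark 7.2.** For nearest-neighbor chains on trees, the optimal constant is exactly $1/2$. To see this, write $u:=\mathbf P[X\cap Y\neq\emptyset]$ and $q:=\mathbf P[\mathrm{LE}(X)\cap Y\neq\emptyset]$. For an edge $(w,z)$ of the geodesic from $x$ to $y$, with $w$ nearer to $x$, put
$$\alpha:=\mathbf P_z[\text{hit }w],\qquad\beta:=\mathbf P_w[\text{hit }z],\qquad\pi:=\frac{\mathbf P_x[\text{hit }w]\,\mathbf P_y[\text{hit }z]}{1-\alpha\beta}.$$
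If $x\notin Y$, exactly one such edge has $z\in Y$ and $w\notin Y$. Then $X$ meets $Y$ if and only if it crosses this edge, while $\mathrm{LE}(X)$ meets $Y$ if and only if the last crossing is from $w$ to $z$. Summing over edges gives
$$u-q=\sum\pi\alpha\beta(1-\alpha)(1-\beta),\qquad q\ge\sum\pi\beta(1-\alpha)^2.$$
By Lemmas 2.1 and 2.3, $q$ is symmetric in $x$ and $y$, so also $q\ge\sum\pi\alpha(1-\beta)^2$. The inequality of arithmetic and geometric means, together with $\sqrt{\alpha\beta}\ge\alpha\beta$, now gives $q\ge u-q$.

**Question 7.3.** Does Theorem 1.1 hold with the constant $1/2$ for all chains?

**Question 7.4.** Suppose that the chain is reversible and that $|X\cap Y|=\infty$ a.s. Is $|\mathrm{LE}(X)\cap\mathrm{LE}(Y)|=\infty$ a.s.?

For random walk on a transient locally finite graph, Cai (2026) proved the first moment bound
$$\mathbf E\,|\mathrm{LE}(X)\cap\mathrm{LE}(Y)|\ge\tfrac12\,\mathbf P[\mathrm{LE}(X)\cap Y\neq\emptyset].$$
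Lemma 6.1 shows why a first moment bound alone does not answer Question 7.4. In its blocks, the expected number of common states can be arbitrarily close to $1$ while the probability of having any is arbitrarily small.
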